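\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\def\zr{\ltimes}
\def\Real{\mathbb{R}}
\def\Co{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\f{\mathfrak{f}}
\def\s{\mathfrak{s}}
\def\z{\mathfrak{z}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\uu{\mathfrak{u}}
\def\spp{\mathfrak{sp}}
\def\spin{\mathfrak{spin}}
\def\simil{\mathfrak{sim}}
\def\P{\mathcal{P}}
\def\p{\partial}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tRic}{\widetilde{Ric}}

\begin{document}

\title{A short proof of the holonomy classification\\ for Einstein Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
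Galaev's classification of the holonomy algebras of Einstein and vacuum Einstein Lorentzian manifolds is derived from one
quadratic identity for the Casimir operator. Neither the classification of Lorentzian holonomy algebras nor the
case-by-case computation of the spaces of weak curvature tensors is used. The realization of each algebra and the totally
Ricci-isotropic case are included. Leistner's theorem on weak Berger algebras is obtained on the way.
\end{abstract}

\section{Introduction}

The holonomy algebra $\g$ of a locally indecomposable Lorentzian manifold need not be irreducible. Throughout the paper,
$(M,g)$ is a connected, locally indecomposable Lorentzian manifold of dimension $n+2$ with a parallel distribution of
isotropic lines. Then
$$\g\subset\simil(n)=(\Real\oplus\so(n))\zr\Real^n,$$
and the projection $\h$ of $\g$ to $\so(n)$ is called the {\it orthogonal part} of $\g$. We consider the Einstein
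equation $\Ric=\Lambda g$; the case $\Lambda=0$ is called {\it vacuum}.

It will be shown that there are decompositions
\begin{equation}\label{dec}
\Real^n=V_0\oplus V_1\oplus\cdots\oplus V_s,\qquad \h=\h_1\oplus\cdots\oplus\h_s,
\end{equation}
where the first sum is orthogonal and each ideal $\h_i\ne0$ acts irreducibly on $V_i$ and trivially on $V_i^\perp$. Two
classes of irreducible subalgebras of $\so(m)$ occur as the $\h_i$. A subalgebra is {\it of symmetric type} if it is the
holonomy algebra of an irreducible Riemannian symmetric space. In the wording of \cite{GalE}, these are $\so(m)$,
$\uu(\frac m2)$, $\spp(\frac m4)\oplus\spp(1)$ and the symmetric Berger algebras. A subalgebra is {\it of vacuum type} if
it is one of
\begin{equation}\label{list}
\so(m)\ (m\ge3),\quad \su(\tfrac m2)\ (m\ge4),\quad \spp(\tfrac m4),\quad G_2\subset\so(7),\quad\spin(7)\subset\so(8).
\end{equation}
We give a new proof of the following three theorems of Galaev \cite{GalE}.

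\begin{theorem}\label{thVac}
Let $(M,g)$ be vacuum Einstein. Then $\h$ admits a decomposition \eqref{dec}, and there are two possibilities:
\begin{description}
\item[(1)] $\g=(\Real\oplus\h)\zr\Real^n$, every $\h_i$ is of symmetric or of vacuum type, and at least one is of
symmetric type;
\item[(2)] $\g=\h\zr\Real^n$, and every $\h_i$ is of vacuum type.
\end{description}
\end{theorem}

\begin{theorem}\label{thEin}
Let $(M,g)$ be Einstein with $\Lambda\ne0$. Then $\g=(\Real\oplus\h)\zr\Real^n$, and $\h$ admits a decomposition
\eqref{dec} in which $V_0=0$ and every $\h_i$ is of symmetric type.
\end{theorem}

\begin{theorem}\label{thEx}
Let $n\ge2$. Every algebra in Theorem \ref{thVac} is the holonomy algebra of a vacuum Einstein Lorentzian metric. Every
algebra in Theorem \ref{thEin} is the holonomy algebra of an Einstein Lorentzian metric with any given $\Lambda\ne0$.
\end{theorem}

The restriction $m\ge3$ in \eqref{list} is not written out in \cite{GalE}. It slightly sharpens Theorem \ref{thVac} and is
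therefore needed in Theorem \ref{thEx}.

The proof in \cite{GalE} is the last step of a long chain. It uses the four types of algebras of B\'erard-Bergery and
Ikemakhen \cite{BI}, and the exclusion of two of these types by Galaev and Leistner \cite{GL}. It uses Leistner's theorem
that $\h$ is a Riemannian holonomy algebra \cite{Lei}, which is proved by going through the irreducible representations of
compact Lie algebras. Finally, it uses the spaces $\P(\h)$ of weak curvature tensors, which are computed in \cite{GalP}
case by case, partly with computer algebra. In \cite{GalA} Galaev proved Leistner's theorem directly for semisimple
non-simple algebras of real type, and asked for direct proofs of two statements about an irreducible $\h$:
\begin{itemize}
\item a weak curvature tensor with non-zero trace forces $\h$ to be of symmetric type;
\item a non-zero trace-free one forces the group of $\h$ to be transitive on the sphere.
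\end{itemize}
He obtained the first under additional assumptions on the representation. We know of no earlier uniform proof of either
statement; the recent paper \cite{Ham} still relies on \cite{Lei} and the table in \cite{GalP}.

In Section \ref{secP} both statements are deduced from a single identity, Lemma \ref{lemId}, and in Section \ref{secEin}
they give Theorems \ref{thVac} and \ref{thEin}. No result of the papers just listed is assumed. For these two theorems we
need the Ambrose--Singer theorem, Cartan's construction of symmetric spaces, textbook representation theory, and the
classical list of linear groups transitive on spheres. Theorem \ref{thEx} is proved in Section \ref{secEx}, and totally
Ricci-isotropic manifolds are treated in Section \ref{secIso}.

Several ingredients have precedents. The operator $B$ in Lemma \ref{lemId} is, up to sign, the conformal weight operator
from the theory of Weitzenb\"ock formulas, see \cite{SW}. The idea of finding decomposable tensors in the top eigenspace of
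a Casimir operator goes back to Kostant \cite{Kos}. A related eigenspace description of Ricci-flat curvature tensors, for
the full orthogonal algebra, appears in \cite[Section 2.2]{Ham}. It was noticed in \cite{GalP} that the highest component
of $\Real^n\otimes\h$ can consist of weak curvature tensors only if the highest root vector has rank two. Here we show
that this component is the only one that has to be examined for trace-free tensors. The formulas of Section
\ref{secCurv} and the splitting \eqref{dec} are known \cite{BI,GalR,Lei,GalE}, and the metrics in Section \ref{secEx}
follow the constructions of \cite{GalM,GalE}; their short proofs are included.

\section{Lorentzian holonomy and the curvature tensor}\label{secCurv}

Put $V=\Real^n$, with an orthonormal basis $e_1,\dots,e_n$. Identify a tangent space of $M$ with
$\Real p\oplus V\oplus\Real q$, where $p,q$ are isotropic and orthogonal to $V$, $\la p,q\ra=1$, and $p$ spans the
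parallel line. An element $(a,A,\xi)$ of $\simil(n)$ acts by
$$p\mapsto ap,\qquad x\mapsto Ax-\la\xi,x\ra p\quad(x\in V),\qquad q\mapsto\xi-aq,$$
and
$$[(a,A,\xi),(a',A',\xi')]=\big(0,\ [A,A'],\ (a+A)\xi'-(a'+A')\xi\big).$$
Local indecomposability means that $\g$ preserves no non-zero proper non-degenerate subspace. We write $\bar\g$ for the
projection of $\g$ to $\Real\oplus\so(n)$.

For any subalgebra $\h\subset\so(V)$, the space $\P(\h)$ of {\it weak curvature tensors} consists of the linear maps
$P:V\to\h$ with
$$\la P(x)y,z\ra+\la P(y)z,x\ra+\la P(z)x,y\ra=0\qquad(x,y,z\in V).$$
Set $\tRic P=\sum_iP(e_i)e_i$, and let $\P_0(\h)$ be the kernel of $\tRic$ in $\P(\h)$. Both spaces are $\h$-modules, so
the values of the elements of either of them span an ideal of $\h$.

Let $R$ be an algebraic curvature tensor with values in $\g$. Pair symmetry gives $R(p,x)=0$ for $x\in V$. The Bianchi
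identity then gives $R(x,y)p=0$ for $x,y\in V$, and so $\la R(p,q)x,y\ra=0$. Hence we can write
\begin{equation}\label{comp}
R(p,q)=(\lambda,0,*),\quad R(x,y)=(0,R_0(x,y),*),\quad R(x,q)=(\la b,x\ra,P(x),Tx),
\end{equation}
where $\lambda\in\Real$, $b\in V$, and $R_0$ is an $\h$-valued curvature tensor on $V$. Since
$\la P(x)y,z\ra=\la R(y,z)x,q\ra$, the Bianchi identity shows that $P\in\P(\h)$. For the same reason
$R_0(\cdot,x)\in\P(\h)$. With the convention $\Ric(Y,Z)=\tr(X\mapsto R(X,Y)Z)$ we have
\begin{equation}\label{trR}
\tRic R_0(\cdot,x)=-\Ric(R_0)x.
\end{equation}
Taking traces in \eqref{comp}, and using $\la R(p,q)x,q\ra=\la R(x,q)p,q\ra=\la b,x\ra$, we get
\begin{equation}\label{ric}
\begin{aligned}
\Ric(p,q)&=\lambda,&\qquad \Ric(x,y)&=\Ric(R_0)(x,y),\\
\Ric(x,q)&=\la b-\tRic P,x\ra,& \Ric(q,q)&=\tr T,
\end{aligned}
\end{equation}
and $\Ric(p,p)=\Ric(p,x)=0$. The Einstein equation for $R$ is therefore equivalent to $\tr T=0$ together with
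\begin{equation}\label{ein}
\lambda=\Lambda,\qquad \Ric(R_0)=\Lambda\,{\rm id},\qquad b=\tRic P.
\end{equation}

\section{The spaces of weak curvature tensors}\label{secP}

In this section $\h$ is an arbitrary subalgebra of $\so(V)$. It is the direct sum of its centre $\z$ and its simple ideals.
We use the scalar product $\la A,A'\ra=-\frac12\tr AA'$ on $\so(V)$ and identify $\so(V)$ with $\Lambda^2V$ so that
$\la A,x\wedge y\ra=\la Ax,y\ra$.

Regard a linear map $P:V\to\h$ as the element $\sum_ie_i\otimes P_i$ of $V\otimes\h$, where $P_i=P(e_i)$, and put
$P_{ijk}=\la P_ie_j,e_k\ra$. Define the 3-form $\p P$ by $(\p P)_{ijk}=P_{ijk}+P_{jki}+P_{kij}$. Thus
$$\p(x\otimes A)=x\wedge A,\qquad \tRic(x\otimes A)=Ax,\qquad \P(\h)=\ker\p.$$
Let $(A_a)$ be an orthonormal basis of $\h$. The Casimir operator of an $\h$-module $W$ is $C_W=-\sum_aA_a^2$. On
$V\otimes\h$ we have
\begin{equation}\label{cas}
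C_{V\otimes\h}=C_V\otimes1+1\otimes C_\h+2B,\qquad\text{where}\quad B=-\sum_aA_a\otimes\ad A_a .
\end{equation}
The operator $B$ is symmetric. It preserves $V\otimes\f$ for each ideal $\f$ and vanishes on $V\otimes\z$.

\begin{lemma}\label{lemId}
For all $P,Q\in V\otimes\h$,
\begin{equation}\label{key}
\la P-BP,Q\ra=\la\p P,\p Q\ra+\la\tRic P,\tRic Q\ra .
\end{equation}
\end{lemma}

{\bf Proof.} We sum over repeated indices. Since $[P_i,Q_j]\in\h$,
\begin{align*}
\la BP,Q\ra&=-\la A_ae_i,e_j\ra\la A_a,[P_i,Q_j]\ra=-\la[P_i,Q_j]e_i,e_j\ra\\
&=\la Q_je_i,P_ie_j\ra-\la P_ie_i,Q_je_j\ra=-P_{ijk}Q_{jki}-\la\tRic P,\tRic Q\ra .
\end{align*}
On the other hand,
$$\la\p P,\p Q\ra=\tfrac16(\p P)_{ijk}(\p Q)_{ijk}=\tfrac12P_{ijk}(Q_{ijk}+Q_{jki}+Q_{kij})=\la P,Q\ra+P_{ijk}Q_{jki}.$$
Adding the two equalities gives \eqref{key}. $\Box$

\medskip
Taking $Q=P$, we see that {\it the eigenvalues of $B$ are at most $1$, and $\P_0(\h)=\ker(1-B)$}. Consequently
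\begin{equation}\label{ideals}
\P_0(\h)=\bigoplus_\f\P_0(\f),
\end{equation}
where $\f$ runs through the simple ideals of $\h$. Taking $Q=x\otimes Z$ with $Z\in\z$, we get
\begin{equation}\label{centre}
\la P(x),Z\ra=\la\tRic P,Zx\ra\qquad(P\in\P(\h),\ Z\in\z).
\end{equation}

We first treat the tensors with non-zero trace.

\begin{prop}\label{prSym}
If $\h$ is irreducible and $\P(\h)\ne\P_0(\h)$, then $\h$ is of symmetric type.
\end{prop}

{\bf Proof.} By irreducibility, $\tRic$ maps the orthogonal complement $\P_1$ of $\P_0(\h)$ in $\P(\h)$ isomorphically
onto $V$, and the symmetric operator $C_V$ is a scalar. So $C_{V\otimes\h}$ acts on $\P_1$ by the same scalar, and
\eqref{cas} gives
$$P-BP=K\circ P\quad(P\in\P_1),\qquad\text{where}\quad K=1+\tfrac12C_\h .$$
The operator $K$ on $\h$ is symmetric, positive definite and equivariant.

Given $x\in V$, take $P\in\P_1$ with $\tRic P=x$. For $Q=y\otimes A$, identity \eqref{key} reads
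$\la KP(y),A\ra=\la Ay,x\ra$. Hence $P(y)=R(y,x)$, where
$$R(y,x)=K^{-1}\pi(y\wedge x)$$
and $\pi:\so(V)\to\h$ is the orthogonal projection. The tensor $R$ is $\h$-invariant, it has the pair symmetry, and its
values span $\h$. By the pair symmetry, the condition $R(\cdot,x)\in\P(\h)$ for all $x$ is the Bianchi identity for $R$.

Therefore the brackets $[A,x]=Ax$ and $[x,y]=-R(x,y)$ make $\h\oplus V$ an orthogonal symmetric Lie algebra. The
corresponding Riemannian symmetric space has curvature tensor $R$ and holonomy algebra $[V,V]=\h$; see
\cite[Chapters 7 and 10]{Besse}. $\Box$

\medskip
Now we turn to the trace-free tensors. Ranks of elements of $\h_\Co$ refer to their action on $V_\Co$.

\begin{lemma}\label{lemRank}
Let $\f\subset\so(V)$ be simple. If $\P_0(\f)\ne0$, then the highest root vector $E\in\f_\Co$ has rank two. Conversely,
if $\f_\Co$ contains a nilpotent element of rank two, then $\P_0(\f)\ne0$.
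\end{lemma}

{\bf Proof.} We apply the above to $\h=\f$. If $\P_0(\f)\ne0$, then $1$ is the largest eigenvalue of $B$ on
$V'\otimes\f_\Co$ for some irreducible submodule $V'\subset V_\Co$. Let $w\in V'$ be a highest weight vector, of weight
$\mu$. Let $\theta$ be the highest root and $\rho$ the half-sum of the positive roots.

The Casimir operator acts on a module with highest weight $\nu$ by $c_\nu=\la\nu,\nu+2\rho\ra$. By \eqref{cas}, $B$ acts
on a component of $V'\otimes\f_\Co$ with highest weight $\nu$ by $\frac12(c_\nu-c_\mu-c_\theta)$. Here $\mu+\theta-\nu$
is a sum of positive roots, so
$$c_{\mu+\theta}-c_\nu=\la\mu+\theta-\nu,\ \mu+\theta+\nu+2\rho\ra\ge0 .$$
Thus the largest eigenvalue is attained on $w\otimes E$, that is, $w\otimes E\in\P_0(\f)_\Co$. In particular
$w\wedge E=0$. Hence $E=w\wedge w'$ for some $w'$, and $E$ has rank two.

Conversely, a nilpotent element $E'$ of rank two kills a vector $w\ne0$ in its image. Then $w\wedge E'=0$ and $E'w=0$,
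so $w\otimes E'\in\P_0(\f)_\Co$. $\Box$

\medskip
We shall use the classification of Montgomery, Samelson and Borel \cite{MS,Bor}, see also \cite[7.13]{Besse}: {\it the Lie
algebra of a compact connected linear group transitive on the unit sphere is one of $\so(k)$, $\uu(k)$, $\su(k)$,
$\spp(k)$, $\spp(k)\oplus\uu(1)$, $\spp(k)\oplus\spp(1)$ in the standard representation, or $G_2\subset\so(7)$,
$\spin(7)\subset\so(8)$, $\spin(9)\subset\so(16)$.}

\begin{prop}\label{prVac}
Let $\h\ne0$ be irreducible, and let $H\subset{\rm SO}(V)$ be its connected group. If $\P_0(\h)\ne0$, then $H$ is
transitive on the unit sphere. The values of $\P_0(\h)$ span $\h$ if and only if $\h$ is of vacuum type.
\end{prop}

{\bf Proof.} Suppose that $\P_0(\h)\ne0$. By \eqref{ideals} and Lemma \ref{lemRank}, $\h_\Co$ contains a root vector $E$
of rank two. Let $\s\simeq\su(2)$ be the subalgebra of $\h$ associated with this root, and put $L=\s V$. On an
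irreducible $\s_\Co$-module of dimension $d$, the operator $E$ has rank $d-1$. So $L_\Co$ is $\Co^3$ or
$\Co^2\oplus\Co^2$, and $\s$ acts on $L$ as $\so(3)$ on $\Real^3$ or as $\su(2)$ on $\Real^4$. In both cases
$L=\Real x+\s x$ for a unit vector $x\in L$.

Put $U=\Real x+\h x\supset L$. For $A\in\h$ and $Z\in\s$ we have $AZx=ZAx+[A,Z]x\in U$. Together with $x\in L=\s L$, this
gives $U=\h L$. Now write $\h=\mathfrak c+[\s,\h]$, where $\mathfrak c$ is the centralizer of $\s$. The algebra
$\mathfrak c$ preserves $L$, and hence it preserves $\h L=U$. Also $[\s,\h]V\subset L+\h L=U$. Thus $U$ is
$\h$-invariant, so $U=V$ and the orbit $Hx$ is open in the sphere. The group $H$ is compact, because by Schur's lemma $\z$
is zero or is spanned by a complex structure. So $H$ is transitive.

By \eqref{ideals}, the values of $\P_0(\h)$ span $\h$ exactly when $\z=0$ and $\P_0(\f)\ne0$ for every simple ideal $\f$.
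If this holds, then $\h$ is a semisimple member of the above list. The only such members outside \eqref{list} are
$\spp(k)\oplus\spp(1)$ with $k\ge2$, and $\spin(9)$. Lemma \ref{lemRank} excludes both. A root vector of $\spp(1)$ has
rank $2k$ on $\Co^{2k}\otimes\Co^2$. The highest root $\epsilon_1+\epsilon_2$ of $\spin(9)$ raises four of the weights
$\frac12(\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4)$, so its root vector has rank four.

Conversely, let $\h$ be in \eqref{list}. A root vector of $\so(3)$ has rank two. In the other cases each simple ideal
contains an $\su(2)$ acting in the standard way on some $\Real^4$ and trivially on its orthogonal complement; for the last
two algebras use $\su(3)\subset G_2$ and $\su(4)\subset\spin(7)$. A root vector of this $\su(2)$ has rank two, and Lemma
\ref{lemRank} applies. $\Box$

\begin{prop}\label{prDec}
Suppose that $\h$ is spanned by the values of $\P(\h)$. Then it admits a decomposition \eqref{dec},
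$\P(\h)=\bigoplus_i\P(\h_i)$, and every $\h_i$ is of symmetric or of vacuum type. If the values of $\P_0(\h)$ span $\h$,
then every $\h_i$ is of vacuum type.
\end{prop}

{\bf Proof.} Let $V_0$ be the subspace annihilated by $\h$, and split $V_0^\perp$ orthogonally into irreducible submodules
$V_1,\dots,V_s$. Let $\h_i$ be the ideal of the elements of $\h$ vanishing on $V_i^\perp$; in particular $\h_0=0$. For
$P\in\P(\h)$, $x\in V_i$ and $y,z\in V_i^\perp$, the cyclic identity gives $\la P(x)y,z\ra=0$. So $P(V_i)\subset\h_i$.

This proves \eqref{dec} and $\P(\h)=\bigoplus_i\P(\h_i)$, where $\P(\h_i)$ is formed on $V_i$. Since
$\tRic\P(\h_i)\subset V_i$, also $\P_0(\h)=\bigoplus_i\P_0(\h_i)$. Each $\h_i$ is spanned by the values of $\P(\h_i)$. If
$\P(\h_i)\ne\P_0(\h_i)$, apply Proposition \ref{prSym}; otherwise apply Proposition \ref{prVac}. The last assertion also
follows from Proposition \ref{prVac}. $\Box$

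\medskip
{\bf Remark.} All algebras of symmetric or vacuum type are Riemannian holonomy algebras. So Proposition \ref{prDec}
contains the main theorem of \cite{Lei}.

\section{Application to Einstein Lorentzian manifolds}\label{secEin}

{\bf Proof of Theorems \ref{thVac} and \ref{thEin}.} By the Ambrose--Singer theorem, $\g$ is spanned by the values of the
tensors $R$ obtained by parallel transport of the curvature to the base point. All these tensors satisfy \eqref{ein}. By
\eqref{comp}, $\bar\g$ is spanned by the elements
\begin{equation}\label{gen}
(\Lambda,0),\qquad(0,R_0(x,y)),\qquad(\la\tRic P,x\ra,P(x)).
\end{equation}
In particular, $\h$ is spanned by the values of the elements $P$ and $R_0(\cdot,x)$ of $\P(\h)$, and Proposition
\ref{prDec} applies.

\smallskip
{\it Step 1: either $\bar\g=\Real\oplus\h$, or $\bar\g=\h$, $\Lambda=0$ and $\h$ is spanned by the values of $\P_0(\h)$.}
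Suppose that $I=(1,0)\notin\bar\g$. Then $\Lambda=0$, and $\bar\g=\{(\la Z,A\ra,A)\mid A\in\h\}$ for some $Z\in\h$.
This $Z$ is orthogonal to $[\h,\h]$, hence central. By \eqref{gen} and \eqref{centre},
$$\la\tRic P,x\ra=\la Z,P(x)\ra=\la\tRic P,Zx\ra\qquad(x\in V).$$
Take $x=\tRic P$. Since $Z$ is skew-symmetric, we get $\tRic P=0$. So $\bar\g=\h$ by \eqref{gen}. By \eqref{trR}, the
tensors $R_0(\cdot,x)$ lie in $\P_0(\h)$ as well, and the claim follows.

\smallskip
{\it Step 2: $\g=\bar\g\zr V$.} Let $U$ be the orthogonal complement in $V$ of $\g\cap V$; it is $\h$-invariant. For
$X\in\bar\g$ there is a unique $\psi(X)\in U$ with $(X,\psi(X))\in\g$, and
$$\psi([X,Y])=X\psi(Y)-Y\psi(X).$$
There is a vector $\xi\in U$ such that $\psi(X)=X\xi$ for all $X$. Indeed, if $I\in\bar\g$, take $\xi=\psi(I)$. Otherwise
$\bar\g=\h$ is semisimple by Step 1 and \eqref{ideals}, and Whitehead's lemma applies. Now each element of $\g$ lying over
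$(a,A)\in\bar\g$ maps $x+\la\xi,x\ra p$ to $Ax+\la\xi,Ax\ra p$, for $x\in U$. So $\g$ preserves the positive definite
subspace $\{x+\la\xi,x\ra p\mid x\in U\}$. By indecomposability, $U=0$.

\smallskip
{\it Step 3: the ideals $\h_i$.} Let $\Lambda=0$. If $\bar\g=\h$, then Step 1 and Proposition \ref{prDec} give case (2) of
Theorem \ref{thVac}. If $\bar\g=\Real\oplus\h$, then \eqref{gen} shows that some $P$ has $\tRic P\ne0$. Hence
$\P(\h_i)\ne\P_0(\h_i)$ for some $i$, and Proposition \ref{prSym} gives case (1).

Let $\Lambda\ne0$. Then $\bar\g=\Real\oplus\h$. By \eqref{trR} and \eqref{ein}, $\tRic$ maps
$\P(\h)=\bigoplus_{i\ge1}\P(\h_i)$ onto $V$. So $V_0=0$ and $\P(\h_i)\ne\P_0(\h_i)$ for all $i$. By Proposition
\ref{prSym}, every $\h_i$ is of symmetric type. $\Box$

\section{Einstein metrics with the given holonomy}\label{secEx}

Let $(N,h)$ be an $n$-dimensional Riemannian manifold. Take a local orthonormal frame $(e_i)$ on it, with $V$-valued
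coframe $e$, connection form $\omega^h$, covariant derivative $\nabla$ and curvature $R^h$. We identify vectors and 1-forms
on $N$. On $\Real\times N\times\Real$, with points $(v,x,u)$, consider the Walker metric
$$g=2\sigma\,du+h,\qquad\sigma=dv+\alpha+f\,du,$$
where $f=f(v,x,u)$ and $\alpha$ is a 1-form on $N$ depending on $u$. Subscripts $v$ denote $\p_v$, and a dot denotes
$\p_u$. Define a skew-symmetric endomorphism $F$ and a 1-form $\zeta$ by
$$2\la Fy,z\ra=d_N\alpha(y,z),\qquad\zeta=\dot\alpha+f_v\alpha-d_Nf .$$
Then $d\sigma=d_N\alpha+(f_v\sigma-\zeta)\wedge du$. In the frame $p=\p_v$, $e_i-\alpha(e_i)\p_v$, $q=\p_u-f\p_v$, the
Levi-Civita connection form is
\begin{equation}\label{conn}
\omega=(a,A,\xi)=\big(f_v\,du,\ \ \omega^h+F\,du,\ \ Fe+\zeta\,du\big).
\end{equation}
Indeed, this form satisfies the structure equations
$$d\sigma+a\wedge\sigma-\textstyle\sum_j\xi_j\wedge e^j=0,\qquad de+A\wedge e+\xi\wedge du=0,\qquad a\wedge du=0.$$
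The curvature form $(da,\ dA+A\wedge A,\ d\xi+(a+A)\wedge\xi)$ has the following components \eqref{comp}:
\begin{equation}\label{curv}
\begin{gathered}
\lambda=f_{vv},\qquad b=d_Nf_v-f_{vv}\alpha,\qquad R_0=R^h,\qquad P(y)=\nabla_yF,\\
Ty=\nabla_y\zeta-\alpha(y)\zeta_v-(\dot F+f_vF+F^2)y .
\end{gathered}
\end{equation}

{\bf Proof of Theorem \ref{thEx}.} Since $n\ge2$, we can fix an invertible trace-free symmetric operator $S$ on $V$. In
both constructions below, the holonomy algebra $\g$ will contain $V$. This implies indecomposability. Indeed, an invariant
non-degenerate subspace or its orthogonal complement contains a vector outside $p^\perp$, and such a vector generates the
whole tangent space under $V$.

\smallskip
{\it The case $\Lambda\ne0$.} Let $(N,h)$ be a product of irreducible symmetric spaces with holonomy algebras $\h_i$. We
take them compact or non-compact according to the sign of $\Lambda$, and scale them so that $\Ric(h)=\Lambda h$. Choose the
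frame so that $\omega^h$ is $\h$-valued.

Near a point $o\in N$ there is a harmonic function $\phi$ with $\Hess\phi=S$ at $o$. To obtain it, apply the
Cauchy--Kovalevskaya theorem in normal coordinates, with the Cauchy data of $\frac12\la Sx,x\ra$ on $x^n=0$; the remaining
second derivative at $o$ is determined by $\tr S=0$. Put
$$\alpha=0,\qquad f=\tfrac12\Lambda v^2+\phi .$$
By \eqref{curv}, $\lambda=\Lambda$, $b=0$, $P=0$, $R_0=R^h$ and $T=-\Hess\phi$. So $g$ is Einstein with constant
$\Lambda$. By \eqref{conn}, $\g\subset(\Real\oplus\h)\zr V$. The values \eqref{comp} of the curvature at $(0,o,0)$ already
span this algebra.

\smallskip
{\it The case $\Lambda=0$.} Choose $P^{(1)},\dots,P^{(r)}\in\P(\h)$ whose values span $\h$, as follows. In case (2), take
them in $\P_0(\h)$; this is possible by Proposition \ref{prVac}. In case (1), take them so that not all lie in $\P_0(\h)$.
This is possible because an ideal $\h_i$ of symmetric type is spanned by the values of the tensors $R^h(\cdot,x)$ of its
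symmetric space, and these have non-zero trace by \eqref{trR}. Let $N=V$ be flat, and put
$$P_u=\sum_{k=1}^ru^kP^{(k)},\qquad\alpha=\tfrac23P_u(x)x,\qquad f=v\la\tRic P_u,x\ra+\phi(x,u).$$
The cyclic identity gives $F=P_u(x)$. By \eqref{curv},
$$\lambda=0,\qquad R_0=0,\qquad P=P_u,\qquad b=\tRic P_u,\qquad T=T'-\Hess_x\phi,$$
where $T'$ is a polynomial in $(x,u)$ that does not depend on $\phi$ and vanishes for $x=0$. The Laplacian is surjective
on polynomials, so there is a polynomial $\phi$ with $\Delta_x\phi=\tr T'$. After adding a harmonic quadratic form, we have
$\Hess_x\phi=S$ at the origin. By \eqref{ric}, $g$ is vacuum Einstein.

By \eqref{conn}, $\g\subset(\Real\oplus\h)\zr V$, and in case (2) $\g\subset\h\zr V$. At the origin $R(y,q)=(0,0,-Sy)$,
so $V\subset\g$. Along the $u$-axis, $\omega$ takes values in the ideal $V$, so parallel transport along this axis does not
change the projection to $\Real\oplus\so(n)$. Hence $\bar\g$ contains $(\la\tRic P_u,y\ra,P_u(y))$ for all $u$ and $y$,
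and the orthogonal part of $\g$ is $\h$. In case (2) this gives $\g=\h\zr V$. In case (1) we have $\bar\g\ne\h$, so
$\g=(\Real\oplus\h)\zr V$ by Theorem \ref{thVac}. $\Box$

\section{Totally Ricci-isotropic manifolds}\label{secIso}

The manifold $(M,g)$ is {\it totally Ricci-isotropic} if its Ricci operator has isotropic image at each point. The two
results of \cite{GalE} on such manifolds follow at once.

\begin{theorem}
The conclusion of Theorem \ref{thVac} holds for every totally Ricci-isotropic $(M,g)$. If $\g=\h\zr\Real^n$ and every
$\h_i$ is one of $\su(\frac m2)$, $\spp(\frac m4)$, $G_2$, $\spin(7)$, then $(M,g)$ is totally Ricci-isotropic.
\end{theorem}

{\bf Proof.} By \eqref{ric}, the Ricci operator acts by
$$p\mapsto\lambda p,\qquad x\mapsto\Ric(R_0)x+\la b-\tRic P,x\ra p,\qquad q\mapsto(\tr T)p+b-\tRic P+\lambda q .$$
Its image is isotropic exactly when \eqref{ein} holds with $\Lambda=0$. Section \ref{secEin} uses \eqref{ein} but not the
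equation $\tr T=0$, so the first assertion follows.

In the second assertion, $\lambda=0$ and $b=0$. None of the four algebras is of symmetric type, since Riemannian metrics
with these holonomy algebras are Ricci-flat \cite[Chapter 10]{Besse}. By Propositions \ref{prSym} and \ref{prDec},
$\P(\h)=\P_0(\h)$. So $\tRic P=0$, and $\Ric(R_0)=0$ by \eqref{trR}. $\Box$

\end{document}
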